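# Fundamental Limits for Unlabeled Detection with Dependent Data on General Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion center that receives $n$ observations in unknown order must decide between two hypotheses from the values alone. The optimal error exponents are known for independent observations from a finite alphabet. We determine them for dependent observations from any standard Borel alphabet, with a converse that covers all tests. Besides mutual absolute continuity of the hypotheses, we require only a one-sided decoupling inequality. No densities, moments or smoothness are assumed. We show that an unlabeled sample splits uniquely into *components*, and that thresholding a sum of scores, one per component, is exponentially optimal. For regular sources the exponent reduces to the formula of Marano and Willett. In general that formula fails, even for uniformly ergodic Markov chains. We also solve the stationary Gaussian case explicitly, and show that stationarity and ergodicity cannot replace decoupling.

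**Index Terms.** Unlabeled detection, error exponents, dependent observations, continuous alphabets, Markov sources.

## I. Introduction and Motivations

When sensor identities or time stamps are lost, a detector sees only which values occurred and how often. The existing theory of error exponents for this situation concerns independent, quantized data. Measurements taken close together in space or time, however, are usually dependent, and they are often continuous. These two features together change the problem.

As an illustration, consider an angle that at each instant either advances by a fixed step or jumps at random. Suppose that jumps are more frequent under one hypothesis than under the other. The histogram of the readings tends to the uniform distribution in both cases, and the formula based on types predicts a zero exponent. Yet the detector can count the pairs of readings that lie exactly one step apart, and so decide with exponentially small errors. Some dependence survives the shuffling. We want to know exactly which part survives and what it is worth.

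### A. Related Work

Marano and Willett [1] found the tradeoff between the two error exponents for independent, non-identically distributed data on a finite alphabet. They note both restrictions and pose the continuous case as an open problem. Chen and Wang [2] identified the optimal test for independent sensors divided into groups. They obtained its exponents for finite alphabets and finitely many groups, and briefly discussed other alphabets. Change detection in that model is studied in [3]. On general alphabets, [4] and [5] bound the divergence between a shuffled independent sample and its i.i.d. approximation.

For *labeled* dependent data, decoupling inequalities and subadditivity are established tools for large deviations and hypothesis testing [6]–[8]. Our assumption is modeled on theirs. We also use the Lovász local lemma [9], and one step of the proof is a closedness property of sums of functions, of the kind studied in [10], [11].

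### B. Contribution

We remove both independence and finiteness of the alphabet from the main theorem of [1], together with its differentiability assumption.

The difficulty is the converse. On a continuous alphabet, two sources can make the same neighborhood of types likely while their samples remain easy to tell apart, so a large deviation principle for the type is not enough. We prove instead a theorem of the alternative. Either an additive statistic achieves a given pair of exponents, or the two unlabeled laws have a common part that prevents every test from achieving it.

Section II recalls the independent case. Section III states the main results, Section IV applies them, and Section V concludes. The longer proofs are in Appendices A–D.

## II. Unlabeled Detection with Independent Data

Let $\mathcal X$ be a standard Borel space, identified with a Borel subset of $\mathbb R$. Let $\mathcal Y_n$ be the space of multisets of $n$ letters, identified with sorted $n$-vectors, and let $\mathcal Y=\bigcup_{n\ge1}\mathcal Y_n$. We write $y+y'$ for the union of multisets and $A*B$ for the corresponding convolution of measures. Also, $A(f)=\int f\,dA$, $A(f;G)=\int_G f\,dA$, $\|A\|$ is the total mass, and $A\wedge B$ is the minimum of two measures.

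Under $\mathcal H_h$, $h=0,1$, the multiset formed by $X_1,\dots,X_n$ has law $U_{h,n}$. **Throughout, $U_{0,n}$ and $U_{1,n}$ are mutually absolutely continuous for every $n$.** This replaces the strict positivity required in [1].

A test is a measurable map $\phi_n:\mathcal Y_n\to[0,1]$, with errors
$$P_{\rm I}=U_{0,n}(\phi_n),\qquad P_{\rm II}=U_{1,n}(1-\phi_n).$$
Tests on the shuffled vector give nothing more, because averaging over permutations does not increase either worst-case error [2]. For $\alpha>0$, a sequence of tests is *$\alpha$-admissible* if $\liminf_n-\frac1n\log P_{\rm I}\ge\alpha$.

For bounded measurable $\lambda:\mathcal X\to\mathbb R$ and probability measures $\omega$ on $\mathcal X$, put
$$\psi_h(\lambda)=\limsup_{n\to\infty}\frac1n\log\mathbb E_h\,e^{\sum_{i\le n}\lambda(X_i)},\qquad \Psi_h(\omega)=\sup_\lambda\{\omega(\lambda)-\psi_h(\lambda)\},\tag{1}$$
$$\Omega_{\rm type}(\alpha)=\inf\{\Psi_1(\omega):\Psi_0(\omega)<\alpha\}.\tag{2}$$

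**Proposition 1** (Independent Data [1, Th. 2]). *Let $\mathcal X$ be finite and let the observations be independent, with positive PMFs and with the divergence-rate regularity assumed in [1]. Suppose that the limits $\psi_h$ exist and satisfy the smoothness and strict convexity conditions of [1, Assumption A]. Among $\alpha$-admissible tests that accept $\mathcal H_0$ when the type lies in a fixed closed set, the best type II exponent is $\Omega_{\rm type}(\alpha)$.*

## III. Unlabeled Detection with Dependent Data

We first identify the objects that take the place of single letters. Call a finite measure on $\mathcal Y$ *indecomposable* if it is singular to $A*B$ for all finite measures $A,B$ on $\mathcal Y$.

**Lemma 1** (Unlabeled Samples and Components). *There is an indecomposable probability measure $\nu$ such that*
$$U_{h,n}\ll\sum_{\ell\ge1}\nu^{*\ell}\qquad\text{for all }h,n.\tag{3}$$
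*For every indecomposable probability measure $\nu$ there is a measurable map $\Delta$, from $\mathcal Y$ to the finite multisets over $\mathcal Y$, such that for each $\ell$*
$$\Delta(z_1+\dots+z_\ell)=\{z_1,\dots,z_\ell\}\qquad\nu^{\otimes\ell}\text{-a.e.}$$

*Proof:* See Appendix A. ∎

The elements of $\Delta(y)$ are the *components* of the sample $y$. Up to null sets they do not depend on $\nu$, because the average of two valid choices is again valid. If the data have a joint density with respect to some $\mu^{\otimes n}$, we can take $\nu=\mu$, and the components are the single observations.

A *score* is any measurable $\lambda:\mathcal Y\to\mathbb R$, possibly unbounded. Extending (1), set
$$S_\lambda(y)=\sum_{z\in\Delta(y)}\lambda(z),\qquad \psi_{h,n}(\lambda)=\frac1n\log U_{h,n}(e^{S_\lambda}),\qquad \psi_h=\limsup_n\psi_{h,n}.$$
By Lemma 1, $S_\lambda$ is almost surely additive when independent samples are pooled.

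Our assumption says that pooling long independent records does not make an event exponentially more likely than it is in a single record of the same total length.

**Assumption B.** *For every $\epsilon\in(0,1)$ there is $k_0$ such that, for $h=0,1$, all $m\ge1$, all $k_1,\dots,k_m\ge k_0$ with sum $n$, and all measurable $\phi:\mathcal Y_n\to[0,1]$,*
$$(U_{h,k_1}*\dots*U_{h,k_m})(\phi)\le e^{\epsilon n}\,U_{h,n}(\phi)^{1-\epsilon}.\tag{4}$$

A sufficient condition is that, for some $c\in(0,1]$,
$$U_{h,k+l}\ge c\,U_{h,k}*U_{h,l}\qquad\text{for all }h,k,l.\tag{5}$$

**Definition** (Error Exponent). *For $\alpha>0$,*
$$\Omega(\alpha)=\sup_{t>0,\ \lambda}\ \{-t\alpha-t\psi_0(\lambda)-\psi_1(-t\lambda)\},\tag{6}$$
*where $\lambda$ ranges over all scores.*

Call the pair of sources *regular* if two conditions hold. First, for some probability measure $\mu$ and some $K$, both laws of $(X_1,\dots,X_n)$ have densities in $[e^{-Kn},e^{Kn}]$ with respect to $\mu^{\otimes n}$. Second, $\psi_{h,n}\to\psi_h$ uniformly over all bounded $\lambda$.

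**Theorem 1** (Properties of $\Omega$). *Under Assumption B, $\psi_h(\lambda)>-\infty$ for every score, and $\Omega$ is finite, nonnegative, nonincreasing, convex and continuous on $(0,\infty)$. If the sources are also regular, then $\Omega=\Omega_{\rm type}$.*

**Theorem 2** (Unlabeled Detection with Dependent Data). *Let Assumption B hold and let $\alpha>0$.*

*a) Every $\alpha$-admissible sequence of tests satisfies*
$$\limsup_{n\to\infty}-\frac1n\log P_{\rm II}\le\Omega(\alpha).$$

*b) There are scores $\lambda_n$ and thresholds $\tau_n$ such that deciding $\mathcal H_1$ when $S_{\lambda_n}\ge\tau_n$ gives*
$$P_{\rm I}\le e^{-n\alpha},\qquad\lim_{n\to\infty}-\frac1n\log P_{\rm II}=\Omega(\alpha).\tag{7}$$

*c) If (5) holds and $\Omega(\alpha)>0$, there is a single score $\lambda$ such that deciding $\mathcal H_1$ when $S_\lambda\ge0$ gives, for every $n$,*
$$P_{\rm I}\le c^{-1}e^{-n\alpha},\qquad P_{\rm II}\le c^{-1}e^{-n\Omega(\alpha)}.$$

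*d) For regular sources, (7) is also achieved by tests that do not depend on the law under $\mathcal H_1$.*

*Proof of Theorems 1 and 2:* See Appendices B and C. ∎

Thus dependence within a component can be exploited by the detector. Dependence between components affects the exponent only through $\psi_h$. In particular, when joint densities exist as above, a statistic $\sum_i\lambda_n(x_i)$ is exponentially optimal, and no search over permutations is needed.

The proofs are unchanged if all sample sizes are restricted to multiples of a fixed integer $d$. For i.i.d. packets of $d$ observations, (5) then holds with $c=1$, and $\psi_h=\psi_{h,d}$. Formula (6) therefore solves the problem for every pair of mutually absolutely continuous packet laws.

## IV. Exponents and Detectors for Specific Sources

### A. Sources that Satisfy Assumption B

**Proposition 2.** *Each of the following sources satisfies (4).*

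1. *Independent observations on a finite alphabet, with positive PMFs $r_i$, for which the limit in (1) exists and $L_i=\max_x\log(1/r_i(x))$ satisfies $\lim_{M\to\infty}\sup_n\frac1n\sum_{i\le n}L_i\mathbb I(L_i>M)=0$.*
2. *A deterministic signal plus white Gaussian noise, when the empirical distribution of the signal values converges in the Wasserstein distance $W_2$.*
3. *A Markov chain with initial law $\pi$ and kernel $P(x,\cdot)\ge c\pi$, $c>0$, observed directly or through a fixed memoryless channel. Here (5) holds.*
4. *A Markov chain whose $i$-th transition density with respect to a probability measure $\mu$ is $r_{u_i}(x,x')$. Here the initial and transition densities lie in $[1/L,L]$, and $(u_i)$ is a finite-valued sequence whose nonoverlapping $\ell$-blocks have limiting frequencies for every $\ell$.*

*Two sources of kind 1, or two of kind 4 with the same $\mu$, form a regular pair.*

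*Proof:* See Appendix D. ∎

Case 1 recovers the exponent of Proposition 1, now against all tests. Its condition on $L_i$ is our concrete form of the requirement in [1] that divergence rates be finite and continuous. It holds whenever the PMFs stay away from zero. In case 4 with a constant sequence $(u_i)$, the exponent is (2) with $\Psi_h$ equal to the Donsker–Varadhan rate function [12, Sec. 6.5]. Case 3 allows singular kernels.

### B. Correlated Gaussian Data

For Gaussian sources our method applies without checking Assumption B. Write $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f$.

**Proposition 3.** *Under $\mathcal H_h$, let the data be zero-mean stationary Gaussian, with absolutely summable covariances and strictly positive spectral density $f_h$, normalized so that the variance is $\langle f_h\rangle$. Put*
$$J_h(v)=\sup_{a<1/(2\max f_h)}\Big\{av+\tfrac12\langle\log(1-2af_h)\rangle\Big\}.$$
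*The best type II exponent among all $\alpha$-admissible tests is $\inf\{J_1(v):v>0,\ J_0(v)<\alpha\}$. It is attained by the energy detector that accepts $\mathcal H_0$ when $J_0(\frac1n\sum_i x_i^2)<\alpha$.*

*Proof:* See Appendix D. ∎

### C. A Source for which the Type Formula Fails

Let $\mathcal X=\mathbb R/\mathbb Z$, let $\gamma$ be irrational, and let $X_1$ be uniform. Under $\mathcal H_h$, the increments are i.i.d. and independent of $X_1$. Each equals $\gamma$ with probability $\theta_h\in(0,1)$, and is otherwise drawn from a density $g_h$ bounded away from zero and infinity. This is case 3 of Proposition 2. Let $d(\cdot\|\cdot)$ be the binary divergence.

**Proposition 4.** *For these sources $\Omega_{\rm type}\equiv0$, whereas*
$$\Omega(\alpha)=\inf\{d(\theta\|\theta_1):d(\theta\|\theta_0)<\alpha\}.$$

*Proof:* All marginals are uniform. By Jensen's inequality both $\Psi_h$ vanish at the uniform law, so $\Omega_{\rm type}\equiv0$.

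The number of pairs of observations differing by $\gamma$ is binomial with parameters $n-1$ and $\theta_h$. Hoeffding's test on this count, with Theorem 2a, gives the lower bound on $\Omega$.

For the upper bound, let $\nu_\ell$ be the law of the progression $\{x,x+\gamma,\dots,x+(\ell-1)\gamma\}$ with $x$ uniform, and let $\nu=\sum_\ell2^{-\ell}\nu_\ell$. Then (3) holds. To see that $\nu$ is indecomposable, take finite measures $A,B$. The set $D$ of letters $x$ with $B(\{y:x\in y\})>0$ is countable. By Fubini's theorem, $A*B$ gives no mass to progressions that avoid $D+\gamma\mathbb Z$, while $\nu$ gives them full mass. The components are therefore the runs between jumps.

Suppose that $\psi_0(\lambda)$ and $\psi_1(-t\lambda)$ are finite. By (5), $e^\lambda$ and $e^{-t\lambda}$ are integrable under every $\nu_\ell$, and hence so is $\lambda$. Let $R_h$ be the chain with parameters $(\theta,g_h)$. Given the jump times, each run starts at a uniform point, so $S_\lambda$ has the same mean under $R_0$ and $R_1$. The divergence of $R_h$ from the law under $\mathcal H_h$ is $(n-1)d(\theta\|\theta_h)$. A change of measure and Jensen's inequality give
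$$-t\psi_0(\lambda)-\psi_1(-t\lambda)\le t\,d(\theta\|\theta_0)+d(\theta\|\theta_1).$$
Substituting in (6) completes the proof. ∎

As $\alpha\downarrow0$, the type formula, the true unlabeled exponent and the labeled exponent tend respectively to
$$0,\qquad d(\theta_0\|\theta_1),\qquad d(\theta_0\|\theta_1)+(1-\theta_0)D(g_0\|g_1).$$
These are distinct when $\theta_0\ne\theta_1$ and $g_0\ne g_1$.

### D. Assumption B Cannot Be Deleted

**Proposition 5.** *There are two stationary ergodic sources on $[0,1]$, with joint densities in $[2^{-n},2^n]$, for which $\Omega\equiv0$ although both errors can decay exponentially.*

*Proof:* Under $\mathcal H_0$ the data are i.i.d. uniform. Say that an observation has frequency $j$ if its density is $1+\frac12\cos2\pi jx$. Under $\mathcal H_1$ the observations are independent given their frequencies, which follow a stationary renewal process. Each cycle draws $j\ge2$ with probability proportional to $j^{-3}$, uses frequency $j$ for $j$ steps, and then uses frequency $1$ for $j$ steps.

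With probability at least a constant times $1/n$, all $n$ observations have one frequency $j\ge2n$. The Riemann–Lebesgue lemma gives $\psi_1(\lambda)\ge\log\int e^\lambda=\psi_0(\lambda)$. Both sides are infinite if $e^\lambda$ is not integrable. Hölder's inequality then gives $\Omega\equiv0$.

On the other hand, at least $n/3$ observations share either frequency $1$ or the value $j$ of the cycle in progress at time $n$. That value exceeds $M$ with probability $O(1/M)$. For the shared frequency, $\sum_i\cos2\pi jX_i$ has conditional mean at least $n/12$. Decide $\mathcal H_1$ if this sum exceeds $n/24$ for some $1\le j\le e^{n/2400}$. By Hoeffding's inequality, both errors are $O(e^{-n/2400})$. ∎

## V. Conclusions

For decoupled sources on any standard Borel alphabet, the optimal exponent of unlabeled detection is (6), and sums of component scores attain it. The type formula of [1] remains correct for regular dependent sources, but can miss information carried by singular dependence.

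Assumption B cannot be deleted, but we do not claim that it is necessary. Finding the exact class of sources for which (6) holds remains open. So does the efficient computation of components for general singular sources.

## Appendix A: Proof of Lemma 1

*Existence.* Countable mixtures of indecomposable measures are indecomposable. It therefore suffices to treat one finite measure $U$ on $\mathcal Y_n$, and we use induction on $n$. Every measure on $\mathcal Y_1$ is indecomposable.

For $n>1$, consider the finite measures $D$ that are countable sums of convolutions. Choose one that maximizes the mass of the part of $U$ absolutely continuous with respect to $D$. A weighted sum of a maximizing sequence attains the maximum. By maximality, the singular part of $U$ is indecomposable.

On $\mathcal Y_n$, the factors in the convolutions forming $D$ matter only through their restrictions to sizes below $n$. Apply the induction hypothesis to these countably many restrictions. Mix the resulting indecomposable measures with the singular part of $U$. Since convolution preserves absolute continuity, this mixture is a valid $\nu$.

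*Uniqueness.* Draw a length $\ell$ with probability $2^{-\ell}$ and then $Z\sim\nu^{\otimes\ell}$. Let $Y$ be the sum of the entries of $Z$, viewed as a sorted vector. Let $Z'$ be a conditionally independent copy of $Z$ given $Y$. It suffices to show that $Z$ and $Z'$ agree almost surely as multisets. The conditional law of that multiset is then a point mass, which defines $\Delta$ measurably.

Suppose not. Then there are $n$ and two different partitions $(I_a)$ and $(J_b)$ of $\{1,\dots,n\}$ such that the event
$$\{Y\in\mathcal Y_n,\ Z=(Y_{I_a})_a,\ Z'=(Y_{J_b})_b\}$$
has positive probability. Let $\rho$ be the law of $Y$ restricted to this event. As measures on $\mathcal X^n$,
$$\rho\le\bigotimes_a\nu|_{\mathcal Y_{|I_a|}},\qquad\rho\le\bigotimes_b\nu|_{\mathcal Y_{|J_b|}}.$$
After exchanging the partitions if necessary, some $I_a$ meets at least two of the $J_b$. By the first inequality, the marginal of $\rho$ on $I_a$ is at most $\nu$. By the second, it is at most a product of finite measures over the nonempty sets $I_a\cap J_b$. As a measure on $\mathcal Y$ it is thus at most a convolution. Since it is nonzero, this contradicts indecomposability. ∎

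## Appendix B: A Theorem of the Alternative

**Lemma 2.** *Let $\nu$ be an indecomposable probability measure. Let $A_0,A_1\ll\sum_\ell\nu^{*\ell}$ be mutually absolutely continuous, finite on each $\mathcal Y_n$, and such that $1<\|A_h\|\le\infty$. Then at least one of the following holds.*

*(i) There are positive integers $N,m_0,m_1$ and a measure $C$ on $\mathcal Y_N$ with $\|C\|>1$ and $C\le A_h^{*m_h}$ for $h=0,1$.*

*(ii) There are a score $\lambda$ and $t>0$ with $A_0(e^{S_\lambda})\le1$ and $A_1(e^{-tS_\lambda})\le1$.*

*Proof:* Equip the space of finite tuples $(z_1,\dots,z_\ell)$ over $\mathcal Y$ with $\Gamma=\sum_\ell\nu^{\otimes\ell}$. Let $p_h$ be the density of $A_h$ with respect to $\sum_\ell\nu^{*\ell}$, evaluated at $z_1+\dots+z_\ell$. The image of $p_h\Gamma$ under summation is $A_h$, and we write $A_h$ also for $p_h\Gamma$. By Lemma 1, $S_\lambda=\sum_i\lambda(z_i)$ almost everywhere. Let $T_j$ be the set of tuples containing at most $j$ letters in total.

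**Step 1: Discretization.** Fix a large $j$ and put $\eta=1/j$. Choose $\xi\in(0,1)$ with $(1-\xi)^{j+1}\ge e^{-\eta}$, and put $\delta=\xi(1-\xi)^j$.

Partition each of $\mathcal Y_1,\dots,\mathcal Y_j$ into finitely many *cells*. Products of cells, called *boxes*, partition $T_j$. Let $\bar p_h$ be the $\Gamma$-average of $p_h$ on each box. Call a tuple *$h$-deficient* if $p_h<e^{-\eta}\bar p_h$ there. Call a box $b$ *good* if, for both $h$,
$$A_h(b)>0,\qquad\Gamma(h\text{-deficient}\mid b)\le\delta.$$
The boxes that fail for a given $h$ have total $A_h$-mass at most
$$\frac1{\delta(1-e^{-\eta})}\int_{T_j}|p_h-\bar p_h|\,d\Gamma.$$
By martingale convergence, this tends to zero along refining partitions that generate the Borel sets. By mutual absolute continuity, their $A_{1-h}$-mass also tends to zero. Fix a partition for which the union $G_j$ of the good boxes satisfies
$$(A_0+A_1)(T_j\setminus G_j)\le2^{-j}.\tag{B.1}$$

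For a good box put $w_h(b)=e^{-5\eta}A_h(b)$. Then $\sum_bw_h(b)>1$ for large $j$. Let $v(b)$ be the vector counting how often each cell occurs as a factor of $b$. For a nonnegative vector $r$ on the good boxes, put $v(r)=\sum_br(b)v(b)$ and $D(r\|w_h)=\sum_br(b)\log(r(b)/w_h(b))$. The sets
$$K_h=\{v(r)/\|v(r)\|_1:\ r\text{ a PMF},\ D(r\|w_h)\le0\}$$
are nonempty, compact and convex.

**Step 2: If $K_0$ meets $K_1$, then (i) holds.** Rational points are dense in the rational polyhedral cone $\{(r_0,r_1)\ge0:v(r_0)=v(r_1)\}$. Hence there are nonnegative integer vectors $r_h$, with totals $m_h\ge1$, such that $v(r_0)=v(r_1)$ and $D(r_h/m_h\|w_h)\le\eta$. Multiply both vectors by a large integer. The usual lower bound on the size of a type class [13, Th. 11.1.3] then gives
$$\binom{m_h}{r_h}\prod_bA_h(b)^{r_h(b)}\ge e^{3\eta m_h}.\tag{B.2}$$

For each cell, draw as many independent elements from $\nu$ conditioned on that cell as $v(r_0)$ prescribes. Arrange these *same* elements in two fixed ways. Arrangement $h$ consists of $m_h$ disjoint tuples, of which $r_h(b)$ have law $\Gamma(\cdot\mid b)$. Let $E$ be the event that, for both $h$, no tuple of arrangement $h$ is $h$-deficient.

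We use the local lemma [9, Lemma 5.1.1] in the following form. Suppose each of $M$ events has probability at most $\xi(1-\xi)^j$ and is mutually independent of all but at most $j$ others. Then none occurs with probability at least $(1-\xi)^M$.

Each of our tuples shares elements with at most $j$ others. With $m=\min(m_0,m_1)$, counting elements gives $m_0+m_1\le(j+1)m$. Therefore
$$\mathbb P(E)\ge(1-\xi)^{m_0+m_1}\ge e^{-\eta m}.$$
The sum of all the drawn elements has a deterministic size $N$. Let $C_0$ be its law restricted to $E$.

On the nondeficient part of a good box we have $A_h\ge e^{-\eta}A_h(b)\,\Gamma(\cdot\mid b)$. Expand $A_h^{*m_h}$ over boxes and keep the terms with box counts $r_h$. By (B.2), $A_h^{*m_h}\ge e^{2\eta m_h}C_0$. Thus $C=e^{2\eta m}C_0$ satisfies (i).

From now on suppose that (i) fails. Then $K_0\cap K_1=\emptyset$ for all large $j$.

**Step 3: Separation.** Both sets lie in the probability simplex, so there is a vector $\theta$ with $\theta\cdot v<0$ on $K_0$ and $\theta\cdot v>0$ on $K_1$. The Gibbs variational formula and the minimax theorem give
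$$\inf_{s\ge0}\log\sum_bw_0(b)e^{s\theta\cdot v(b)}=\inf_{s\ge0}\max_r\{s\theta\cdot v(r)-D(r\|w_0)\}=\sup_{r:\ \theta\cdot v(r)\ge0}\{-D(r\|w_0)\}<0,$$
where $r$ ranges over PMFs. Hence the sum is below $1$ for some $s_0$, and $s_0>0$ because $\sum_bw_0(b)>1$. The same argument for $w_1$ and $-\theta$ gives $s_1>0$.

Let $\lambda_j$ be the step function $s_0\theta$, set to zero on sizes above $j$. With $S_j=S_{\lambda_j}$ and $t_j=s_1/s_0$,
$$A_0(e^{S_j};G_j)\le e^{5/j},\qquad A_1(e^{-t_jS_j};G_j)\le e^{5/j}.\tag{B.3}$$

**Step 4: Passage to the limit.** The sets $H_J=\bigcap_{j\ge J}G_j$ have finite $A_h$-measure. By (B.1) and the Borel–Cantelli lemma, they increase to a set of full measure. Take $J$ so large that $A_h(H_J)>1$ for both $h$.

Suppose $t_j\to\infty$ along a subsequence. By (B.3), for every $\epsilon>0$ the set $\{S_j<-\epsilon\}\cap H_J$ has vanishing $A_1$-mass, and hence vanishing $A_0$-mass. The first inequality in (B.3) then gives $e^{-\epsilon}A_0(H_J)\le1$, which is false for small $\epsilon$. The symmetric argument, applied to $-t_jS_j$, excludes $t_j\to0$. We may thus pass to a subsequence with $t_j\to t\in(0,\infty)$.

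By (B.3), the functions $S_j\mathbb I(G_j)$ are bounded in $L^2(A_0\wedge A_1)$. By weak compactness and Mazur's lemma, a sequence of convex combinations of ever later terms converges almost everywhere to a finite function $S$. Let $\lambda'_j$ be the same combinations of the scores. Almost every tuple lies in some $H_J$, so $S_{\lambda'_j}\to S$ almost everywhere.

Convexity and Fatou's lemma give $A_0(e^S;H_J)\le1$. For $0<t'<t$, the same argument preceded by Hölder's inequality gives
$$A_1(e^{-t'S};H_J)\le A_1(H_J)^{1-t'/t}.$$
Let $t'\uparrow t$ and then $J\to\infty$. We obtain $A_0(e^S)\le1$ and $A_1(e^{-tS})\le1$.

**Step 5: The limit is a sum of scores.** Declare $z\sim z'$ if $\lambda'_j(z)-\lambda'_j(z')$ has a finite limit. The equivalence classes are measurable, and at most countably many, say $E_1,E_2,\dots$, have positive $\nu$-measure.

Fix all entries of a tuple but one. The values of the remaining entry for which $\sum_i\lambda'_j(z_i)$ converges form either one class or the empty set. By Fubini's theorem, almost every tuple at which the sum converges has all its entries in $\bigcup_qE_q$.

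Choose $\zeta_q\in E_q$, and for $z\in E_q$ put $g(z)=\lim_j[\lambda'_j(z)-\lambda'_j(\zeta_q)]$. The finitely supported real vectors $u$ for which $\sum_qu_q\lambda'_j(\zeta_q)$ converges form a vector space, and the limit is linear on it. Extend this functional to all finitely supported vectors, and write it as $\sum_qu_q\beta_q$. Set $\lambda=g+\beta_q$ on $E_q$ and $\lambda=0$ elsewhere. Then $S=S_\lambda$ almost everywhere for both $A_h$, which proves (ii). ∎

## Appendix C: Proof of Theorems 1 and 2

### A. Achievability

We first check that $\psi_h(\lambda)>-\infty$. Take $\epsilon=1/2$ in Assumption B, and choose $M\ge0$ with $U_{h,k}(S_\lambda\ge-M)\ge1/2$ for $k_0\le k<2k_0$. Every $n\ge k_0$ is a sum of such lengths. Additivity and (4) give $U_{h,n}(S_\lambda\ge-Mn)\ge(4e)^{-n}$, which suffices.

Let $\psi_0(\lambda)$ and $\psi_1(-t\lambda)$ be finite. Decide $\mathcal H_1$ when $S_\lambda\ge n\alpha+n\psi_{0,n}(\lambda)$. Markov's inequality gives $P_{\rm I}\le e^{-n\alpha}$ and
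$$\liminf_n-\frac1n\log P_{\rm II}\ge-t\alpha-t\psi_0(\lambda)-\psi_1(-t\lambda).\tag{C.1}$$
Now move slowly, as $n$ grows, along a maximizing sequence in (6). The resulting tests have $P_{\rm I}\le e^{-n\alpha}$ and type II exponent at least $\Omega(\alpha)$.

### B. A Bound for All Tests

Fix $\epsilon$ and $k_0$ as in Assumption B. Suppose that $a_0,a_1\ge0$ and that a probability measure $C$ on $\mathcal Y_N$ satisfies
$$C\le e^{Na_h}\Pi_h,\qquad h=0,1,\tag{C.2}$$
where $\Pi_h$ is a mixture, with total weight at most one, of laws $U_{h,k_1}*\dots*U_{h,k_m}$ with all $k_i\ge k_0$ and $\sum_ik_i=N$.

Write $n=jN+r$ with $k_0\le r<k_0+N$, and put
$$W_n=C^{*j}*(U_{0,r}\wedge U_{1,r}).\tag{C.3}$$
The mass of $W_n$ is at least some $\kappa>0$ independent of $n$. Apply (4) to each term of $\Pi_h^{*j}*U_{h,r}$. For every test,
$$\kappa\le W_n(\phi_n)+W_n(1-\phi_n)\le e^{n(a_0+\epsilon)}P_{\rm I}^{1-\epsilon}+e^{n(a_1+\epsilon)}P_{\rm II}^{1-\epsilon}.$$
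If $(1-\epsilon)\alpha>a_0+\epsilon$, every $\alpha$-admissible sequence therefore satisfies
$$\limsup_n-\frac1n\log P_{\rm II}\le\frac{a_1+\epsilon}{1-\epsilon}.\tag{C.4}$$

### C. General Properties of $\Omega$

Take $a_0=\alpha/2$, $\epsilon$ small and $N=k_0$. Let $C$ be $U_{0,N}$ conditioned on $\{dU_{0,N}/dU_{1,N}\le M\}$. For large $M$, (C.2) holds with a finite $a_1$. By (C.1) and (C.4), $\Omega(\alpha)<\infty$.

Taking $\lambda=0$ and $t\downarrow0$ gives $\Omega\ge0$. As a supremum of decreasing affine functions, $\Omega$ is convex and nonincreasing. Being finite, it is continuous on $(0,\infty)$.

### D. Parts a)–c) of Theorem 2

Take $0<a_0<\alpha$, $a_1>\Omega(a_0)$, and $\epsilon$ with $(1-\epsilon)\alpha>a_0+\epsilon$. Apply Lemma 2 to
$$A_h=\sum_{k\ge k_0}\frac{e^{ka_h}}{k(k+1)}\,U_{h,k},$$
which have infinite mass. Alternative (ii) would give $\psi_0(\lambda)\le-a_0$ and $\psi_1(-t\lambda)\le-a_1$, and hence the contradiction $\Omega(a_0)\ge a_1$. So (i) holds.

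Since $\sum_k1/(k(k+1))\le1$, the normalized measure $C/\|C\|$ satisfies (C.2). In (C.4), let $\epsilon\downarrow0$, then $a_1\downarrow\Omega(a_0)$, then $a_0\uparrow\alpha$. This proves a), and with the achievability bound it proves b).

For c), put $a_0=\alpha$ and $a_1=\Omega(\alpha)$, and use
$$A_h=\sum_{k\ge1}\frac{e^{ka_h}}{k(k+1)}\,c\,U_{h,k}.$$
By (5), $(cU_{h,k})*(cU_{h,l})\le cU_{h,k+l}$. Suppose (i) holds, and form $W_n$ as in (C.3), with $1\le r\le N$ and without normalizing $C$. Then $W_n\le e^{na_h}U_{h,n}$, while $\|W_n\|$ grows exponentially. Thus $e^{na_0}P_{\rm I}+e^{na_1}P_{\rm II}$ grows exponentially for every sequence of tests, contrary to b).

Hence (ii) holds. For all $n$ and $j$,
$$\big[c\,U_{0,n}(e^{S_\lambda})\big]^j\le c\,U_{0,jn}(e^{S_\lambda})\le jn(jn+1)\,e^{-jn\alpha}.$$
Taking $j$-th roots and letting $j\to\infty$ gives $U_{0,n}(e^{S_\lambda})\le c^{-1}e^{-n\alpha}$. Likewise, $U_{1,n}(e^{-tS_\lambda})\le c^{-1}e^{-n\Omega(\alpha)}$. Markov's inequality proves c).

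### E. Regular Sources

The components are now single letters, and $\psi_h(\lambda)$ is within $K$ of $\log\mu(e^\lambda)$. If $\psi_0(\lambda)$ and $\psi_1(-t\lambda)$ are finite, then $e^\lambda$ and $e^{-t\lambda}$ are $\mu$-integrable. Truncate $\lambda$ to $[-M,M]$ and let $M\to\infty$. Dominated convergence at fixed $n$, with the uniform convergence of $\psi_{h,n}$, shows that bounded scores suffice in (6).

The functions $\psi_h$ are convex and 1-Lipschitz on the Banach space of bounded measurable functions. Fenchel–Rockafellar duality for two continuous convex functions [14, Th. 1.12] gives
$$\sup_\lambda\{-t\psi_0(\lambda)-\psi_1(-t\lambda)\}=\inf_\omega\{t\Psi_0(\omega)+\Psi_1(\omega)\},\tag{C.5}$$
where $\omega$ ranges over the dual space.

If $\Psi_h(\omega)<\infty$, then $\omega(\lambda)\le\log\mu(e^\lambda)+\text{const}$. Testing this with nonpositive functions shows that $\omega$ is positive, and testing with constants shows $\omega(1)=1$. Testing with $M\mathbb I(E_i)$, where $E_i\downarrow\emptyset$ and $M$ is large, shows countable additivity. So only probability measures contribute to (C.5).

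A subgradient of $\psi_0$ at zero has $\Psi_0=0$ and $\Psi_1\le2K$. Hence $F(a)=\inf\{\Psi_1(\omega):\Psi_0(\omega)\le a\}$ is finite, convex and nonincreasing on $[0,\infty)$. It has a supporting line at $\alpha$, so (C.5) gives
$$F(\alpha)=\sup_{t>0}\Big\{\inf_\omega[t\Psi_0(\omega)+\Psi_1(\omega)]-t\alpha\Big\}=\Omega(\alpha).$$
By continuity of $F$ at $\alpha$, the constraint can be made strict. This completes Theorem 1.

For d), enumerate as $\lambda_1,\lambda_2,\dots$ the rational simple functions over a countable algebra generating the Borel sets. Decide $\mathcal H_1$ when
$$\max_{j\le n}\Big\{\frac1n\sum_i\lambda_j(x_i)-\psi_{0,n}(\lambda_j)\Big\}\ge\alpha+\frac{\log n}n.$$
The union bound gives $P_{\rm I}\le e^{-n\alpha}$, and (C.1) holds for each $\lambda_j$ and each $t$. Every bounded score is a bounded $\mu$-a.e. limit of such functions. By dominated convergence and regularity, $\psi_h$ is continuous along these limits. The exponent is therefore at least $\Omega(\alpha)$, and a) gives equality. ∎

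## Appendix D: Proof of Propositions 2 and 3

### A. Proposition 2

*Case 1.* Let $\vartheta_n$ be the empirical distribution of the vectors $\log r_i$, $i\le n$. The condition on $L_i$ makes $(\vartheta_n)$ relatively compact in the distance $W_1$ built on the maximum norm. Every limit point assigns the same mean $\psi(\lambda)$ to $\log\sum_xr(x)e^{\lambda(x)}$. Expanding in powers of $e^\lambda-1$ determines all moments of $r$. So the limit point is unique, and $\vartheta_n$ converges.

By convexity, $\sum_i(k_i/n)\vartheta_{k_i}$ is within $\epsilon$ of $\vartheta_n$ once all $k_i$ are large. Optimal transport between two uniform $n$-point measures is achieved by a matching. After this matching, the ratio of the two product PMFs is at most $e^{\epsilon n}$, which proves (4). Regularity follows because $\frac1n\sum_iL_i$ is bounded and $u\mapsto\log\sum_xe^{u(x)+\lambda(x)}$ is 1-Lipschitz for every $\lambda$.

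*Case 2.* Normalize the noise variance to one. For large $k_0$, the same matching argument in $W_2$ brings the two mean vectors within squared distance $2\epsilon^2n$. For white Gaussian laws $P,Q$ whose means are at distance $s$, Hölder's inequality gives $Q(\phi)\le e^{s^2/(2\epsilon)}P(\phi)^{1-\epsilon}$. This proves (4).

*Case 3.* Replace the transition after time $k$ by its minorant $c\pi$. This gives (5).

*Case 4.* Fix $\ell$ and cut each record into $\ell$-blocks. In its density, replace by $1$ the first factor of every full block and all factors of the incomplete block. For a record of length $k$, this changes the density by a factor within $L^{\pm(k/\ell+\ell)}$. The blocks become independent, with laws determined by their $u$-words and with densities within $L^{\pm\ell}$.

Match blocks with equal words in the pooled records and in the long record. The two unlabeled laws then agree within a factor $\exp(n[O(1/\ell)+o(1)])$, where $o(1)$ refers to $k_0\to\infty$. This proves (4).

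The same cutting places $\psi_{h,n}(\lambda)$ within $O(1/\ell)+o(1)$ of the average of the normalized block log-moment generating functions under the limiting word frequencies. The error is uniform in $\lambda$, because each of these functions is within $\log L$ of $\log\mu(e^\lambda)$. Thus $\psi_{h,n}$ is uniformly Cauchy, which gives regularity. ∎

### B. Proposition 3

Let $T_n(f)$ be the Toeplitz matrix with symbol $f$. For positive continuous $f$, Szegő's theorem [15] states that $\log\det T_n(f)=n\langle\log f\rangle+o(n)$. Hence, for $a<1/(2\max f_h)$,
$$\frac1n\log\mathbb E_he^{a\sum_iX_i^2}\to-\tfrac12\langle\log(1-2af_h)\rangle.\tag{D.1}$$
The set $\{J_0<\alpha\}$ is an interval around $\langle f_0\rangle$. Chernoff bounds at its endpoints prove achievability.

For the converse, put $I_h(g)=\frac12\langle g/f_h-1-\log(g/f_h)\rangle$ for positive, continuous, even $g$. The function $v\mapsto\inf\{I_h(g):\langle g\rangle=v\}$ is finite and convex on $(0,\infty)$. For $a<1/(2\max f_h)$, its conjugate equals the limit in (D.1), attained at $g=f_h/(1-2af_h)$. For $a>1/(2\max f_h)$, its conjugate is infinite. Taking conjugates again gives
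$$J_h(v)=\inf\{I_h(g):\langle g\rangle=v\}.\tag{D.2}$$

We next construct minorants of the Gaussian laws that decouple. By Wiener's lemma, the Fourier coefficients $b_h(j)$ of $1/f_h$ are absolutely summable. Define
$$Q_{h,n}(x)=x^TT_n(1/f_h)x+\sum_{i=1}^nx_i^2\sum_{l\notin\{1,\dots,n\}}|b_h(i-l)|.$$
Let $V_{h,n}$ be the finite measure with density $(2\pi)^{-n/2}\exp(-\frac n2\langle\log f_h\rangle-\frac12Q_{h,n})$. We use the same symbol for its image on $\mathcal Y_n$.

The inequality $2|x_ix_l|\le x_i^2+x_l^2$ gives $Q_{h,k+l}(x,x')\le Q_{h,k}(x)+Q_{h,l}(x')$. Also,
$$x^TT_n(f)^{-1}x=\sup_y\{2x^Ty-y^TT_n(f)y\}\le x^TT_n(1/f)x,$$
by pointwise maximization in the Fourier domain. With Szegő's theorem, these facts give
$$V_{h,k+l}\ge V_{h,k}*V_{h,l},\qquad U_{h,n}\ge e^{-o(n)}V_{h,n}.\tag{D.3}$$

Choose $v,a_0,a_1$ with $J_0(v)<a_0<\alpha$ and $J_1(v)<a_1$. By (D.2), there are $g_h$ with $\langle g_h\rangle=v$ and $I_h(g_h)<a_h$. Let $R_h=\mathcal N(0,T_k(g_h))$. Summability of $b_h$ gives $R_h(Q_{h,k})=k\langle g_h/f_h\rangle+o(k)$, so $D(R_h\|V_{h,k})=kI_h(g_h)+o(k)$. For large $k$, the measures $A_h=e^{ka_h}V_{h,k}$ therefore satisfy $D(R_h\|A_h)<0$. In particular, $\|A_h\|>1$.

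Suppose alternative (ii) of Lemma 2 holds. Then $e^\lambda$ and $e^{-t\lambda}$ are integrable against $e^{-Mx^2}dx$ for some $M$. Since $u\le Mx^2+e^{u-Mx^2}$ for every real $u$, the score $\lambda$ is integrable under $\omega=\mathcal N(0,v)$. Every one-dimensional marginal of $R_0$ and $R_1$ is $\omega$. Jensen's inequality gives
$$0\ge\log A_0(e^{S_\lambda})>k\,\omega(\lambda),\qquad0\ge\log A_1(e^{-tS_\lambda})>-tk\,\omega(\lambda),$$
which is impossible.

So (i) holds. For $n=jN+r$ with $1\le r\le N$, the measure $C^{*j}*(V_{0,r}\wedge V_{1,r})$ has mass bounded away from zero. By (D.3), it is at most $e^{na_h+o(n)}U_{h,n}$ for both $h$. As $a_0<\alpha$, every $\alpha$-admissible sequence has type II exponent at most $a_1$. Let $a_1\downarrow J_1(v)$ and minimize over $v$. ∎
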